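\documentclass[12pt]{article}

\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[left=1.20in,right=1.20in]{geometry}

\newcommand{\zz}{\mathcal{Z}}
\newcommand{\cp}{\mathcal P}
\newcommand{\kk}{\mathcal K}
\newcommand{\lae}{\varepsilon}
\newcommand{\hg}{\widehat{\Gamma}}
\newcommand{\wa}{\widetilde{A}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\mathrm{tr}}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{nota}[teo]{Notation}

\theoremstyle{remark}
\newtheorem{ejem}[teo]{Example}
\newtheorem{rem}[teo]{Remark}

\title{On simple Green biset functors and monomial Burnside rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove a structure theorem for the simple Green biset functors which are finitely generated as biset functors, over an algebraically closed field of characteristic zero. The commutative ones are exactly the Green fields contained in a simple quotient of one of Dress's monomial Burnside functors, and all of them are semisimple. An arbitrary one embeds in a quotient of one of its shifts which is Morita equivalent to such a monomial field. We obtain a similar description of the annihilators of simple modules, and we show that all the groups of a given order can be minimal groups for a single simple module.
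\end{abstract}

\section*{Introduction}

This article describes the simple Green biset functors in characteristic zero, under a condition which plays the role of finite dimension in Wedderburn's theorem. The classification of simple Green biset functors is the goal set by Romero in \cite{simple}, where the study of simple modules is proposed as a first step. For the Green functors of a fixed finite group, the answer of Th\'evenaz \cite{thev} starts from a minimal subgroup, unique up to conjugation. In \cite{four}, Romero showed that such uniqueness can fail for Green biset functors. The monomial Burnside functor with fibre cyclic of order four has a simple module for which the quaternion and dihedral groups of order eight are both minimal. We will see that monomial Burnside functors, in the generality in which Dress \cite{dress} defined them, also provide the general answer.

Call a Green biset functor \emph{finite} if it is finitely generated as a biset functor. The Burnside functor, its shifts, the monomial Burnside functors with finite fibre and all their quotients are finite. A \emph{Green field} is a simple commutative Green biset functor. To a finite group $\Gamma$, a finite $\Gamma$-module $M$ and a character $\xi$ of $H^1(\Gamma,\,M)$ we attach in Section 1 a Green field $\kk(\Gamma,M,\xi)$, which we call \emph{monomial}. Its value at $G$ is Dress's ring of $M$-fibred $(G\times\Gamma)$-sets, divided by the radical of an explicit bilinear form.

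In Section 2 we prove an analogue of the Kronecker--Weber theorem: a Green field is finite if and only if it is contained in a monomial field (Theorem \ref{fields}). We also prove that finite Green fields are semisimple. This answers, for these fields, a question left open by Bouc and Romero in \cite{fields}. In Section 3 we remove commutativity. If $A$ is finite and simple, then it embeds in a quotient of some shift $A_H$ which is Morita equivalent to a monomial field (Theorem \ref{wedd}). More generally, for any finite $A$, the annihilator of a simple module is the kernel of a map of this kind (Theorem \ref{modules}). The last example shows how far the phenomenon found in \cite{four} goes: over a suitable finite Green field, all the groups of order $n$ are minimal groups for the same simple module.

The classifications obtained since \cite{four} concern particular functors. They include those of Boltje and Co\c{s}kun \cite{bc} for simple fibred biset functors, of Co\c{s}kun and Muslumov \cite{cm1,cm2} for the section Burnside functor and for abelian shifts, and of Bouc, Calder\'on and Romero \cite{primes} for the prime ideals of the Burnside functor. Examples of Green fields and criteria for their semisimplicity are given in \cite{relative} and \cite{fields}. The closest results of the present kind seem to be the classifications of simple algebras in Deligne's category $\mathrm{Rep}(S_t)$, by Sciarappa \cite{sci} and by Harman and Kalinov \cite{hk}, and of simple commutative algebras in the Delannoy category, by Etingof and Snowden \cite{es}. Two ideas are adapted from Harman and Snowden \cite{hs}: reducing modulo a prime to show that traces vanish (Lemma \ref{trace}), and deducing amalgamation from the non-vanishing of a measure (Lemma \ref{amalg}).

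Our theorems do not decide when two monomial fields are isomorphic, and they do not list the subfields of a given one. They also leave aside Green fields which are not finite, such as the Green ring functor considered in \cite{fields}.

\section{Definitions}

Throughout, $k$ is an algebraically closed field of characteristic zero and $\zz$ is a class of finite groups closed under subquotients and direct products. Biset functors are defined on $\zz$ and have coefficients in $k$. Unless otherwise specified, groups are in $\zz$.

A homomorphism $\varphi:G\rightarrow H$ gives two maps on a biset functor $A$. The map $\varphi^*:A(H)\rightarrow A(G)$ is made of restriction and inflation, and $\varphi_*:A(G)\rightarrow A(H)$ is made of deflation and induction. We write $t$ for the homomorphism to the trivial group, $\Delta$ for a diagonal and $\iota_L$ for the inclusion of a subgroup $L$.

We use the following description of a Green biset functor (see \cite{center}). Each $A(G)$ is a unital $k$-algebra, each $\varphi^*$ is a morphism of unital algebras, and
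\begin{equation}
\label{frob}
\varphi_*(a\cdot\varphi^*b)=\varphi_*a\cdot b,\qquad \varphi_*(\varphi^*b\cdot a)=b\cdot\varphi_*a.
\end{equation}
The product $a\times b$ is the product of the inflations of $a$ and $b$. We often omit inflations from the notation. Inner automorphisms act trivially, and by the Mackey formula a composition $\psi^*\varphi_*$ is a sum of maps of the form $q_*p^*$. If $\varphi:G\rightarrow H$ is surjective and $\psi:G'\rightarrow H$ is arbitrary, then
\begin{equation}
\label{base}
\varphi_*\varphi^*=\Id\qquad\textrm{and}\qquad \psi^*\varphi_*=q_*p^*,
\end{equation}
where $p$ and $q$ are the projections of the fibre product $G\times_HG'$.

An ideal is a subfunctor whose values are two-sided ideals, and $A\neq0$ is simple if its only ideals are $0$ and $A$. If $X$ is a set of elements closed under all the maps $\varphi^*$, the ideal it generates is spanned by the elements $\varphi_*(axb)$ with $x\in X$.

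The $A$-modules are the $k$-linear functors on the category $\cp_A$ (Proposition 2.11 in \cite{simple}). Its morphisms from $G$ to $H$ are the elements of $A(H\times G)$, its composition is $a\circ b=p_{13*}(p_{12}^*a\cdot p_{23}^*b)$, and $\Id_G=\Delta_*1$. We call $A$ semisimple if all its modules are semisimple. Two Green biset functors are Morita equivalent if their categories of modules are equivalent.

\begin{defi}
A Green biset functor is \emph{finite} if, as a biset functor, it is a quotient of a finite direct sum of representable functors $kB(-\times H)$.
\end{defi}

If $A$ is finite, its values have finite dimension. Its quotients and its shifts $A_H=A(-\times H)$ are finite. So is $eAe$ for an idempotent $e\in A(1)$, since it is a direct summand of the biset functor $A$.

\begin{nota}
Let $\lae_G$ be the image in $A(G)$ of the primitive idempotent $e_G^G$ of $kB(G)$. It is central, and we set $\wa(G)=\lae_GA(G)$. For $\varphi:G\rightarrow H$, we write $\varphi^{\sharp}a=\lae_G\,\varphi^*a$.
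\end{nota}

The idempotent $\lae_G$ restricts to zero on proper subgroups, so it kills the elements induced from them. If $\varphi$ is not surjective, then $\varphi^*$ kills $\wa(H)$. If it is surjective, then $\varphi^\sharp:\wa(H)\rightarrow\wa(G)$ is a morphism of unital algebras and $(\psi\varphi)^\sharp=\varphi^\sharp\psi^\sharp$.

\begin{lema}
\label{local}
Let $A$ be a Green biset functor.
\begin{itemize}
\item[i)] The map $a\mapsto(\iota_L^\sharp a)_{L\leqslant G}$ is an isomorphism from $A(G)$ onto the algebra of $G$-invariant elements of $\prod_{L\leqslant G}\wa(L)$. Each $a$ is a linear combination of the elements $\iota_{L*}\iota_L^\sharp a$.
\item[ii)] If $A$ is finite, there exists $n$ such that every $\wa(G)$ is the sum of the spaces $f^\sharp\wa(Q)$, for surjections $f:G\rightarrow Q$ with $|Q|\leqslant n$.
\end{itemize}
\end{lema}
\begin{proof}
In $kB(G)$ we have $1=\sum_L|N_G(L):L|^{-1}\iota_{L*}e_L^L$, where $L$ runs over the subgroups up to conjugation (Theorems 2.5.2 and 5.2.4 in \cite{biset}). By (\ref{frob}) and the Mackey formula, the map $(a_L)\mapsto\sum_L|N_G(L):L|^{-1}\iota_{L*}a_L$ is then the inverse required in $i)$.

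Suppose $A$ is generated by its values at groups of order at most $n$. By the decomposition of transitive bisets (2.3.26 in \cite{biset}), $A(G)$ is spanned by elements $\iota_{L*}f^*a$, with $f:L\rightarrow Q$ surjective and $|Q|\leqslant n$. Multiplying by $\lae_G$ gives $ii)$.
\end{proof}

For commutative $A$, set $\langle a,\,b\rangle=t_*(ab)$ on $A(G)$ and $\tr(x)=t_*\Delta^*x$ on $A(G\times G)$.

\begin{rem}[Section 3 in Bouc and Romero \cite{fields}]
\label{known}
A commutative $A$ is a Green field if and only if $A(1)$ is a field and all the forms $\langle-,\,-\rangle$ are non-degenerate. We have $\langle x,\,y\rangle=\tr(x^{op}\circ y)$, where $op$ exchanges the two factors. A Green field is semisimple if and only if all the algebras $(A(G\times G),\,\circ)$ are semisimple.
\end{rem}

In particular, $A(1)=k$ for a finite Green field. If $A$ is commutative and $\chi:A(1)\rightarrow k$ is a morphism of algebras, the radicals of the forms $\chi\langle-,\,-\rangle$ form an ideal $I_\chi$, by (\ref{frob}). The remark shows that $A/I_\chi$ is a Green field, and that every quotient of $A$ which is a Green field with value $k$ at the trivial group has this form.

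Now let $M$ be a finite $\Gamma$-module, written additively, such that $\hg=M\rtimes\Gamma$ is in $\zz$. A homomorphism $G\rightarrow\hg$ is a pair $(z,\,p)$, with $p:G\rightarrow\Gamma$ a homomorphism and $z\in Z^1(G,\,M)$. Let
\begin{displaymath}
j:(M\times M)\rtimes\Gamma\rightarrow\hg\times\hg\qquad\textrm{and}\qquad\sigma:(M\times M)\rtimes\Gamma\rightarrow\hg
\end{displaymath}
be the inclusion and the map given by addition. For a $(G\times\hg)$-set $X$ and an $(H\times\hg)$-set $Y$, put $X\otimes Y=\sigma_*j^*(X\times Y)$. This is the set of orbits of $X\times Y$ under $m(x,\,y)=(mx,\,(-m)y)$. The product $\otimes$ is associative and commutative, with identity element $\hg/\Gamma$. It is compatible with bisets, because $\sigma_*j^*$ does not involve $G$ or $H$. Hence $(kB_{\hg},\,\otimes)$ is a finite commutative Green biset functor.

The transitive sets on which $M$ does not act freely span an ideal. Indeed, each of their elements is fixed by some non-zero element of $M$, and this property is preserved by $\otimes$ and by bisets. We write $kB^1_{\Gamma,\,M}$ for the quotient. Its value at $G$ has a basis of transitive $M$-free $(G\times\hg)$-sets, and it is the ring of monomial representations of $G\times\Gamma$ of \cite{dress}, with coefficients in $k$. For $\Gamma=1$ and $M=C$ we recover the functor $kB^1_C$ of \cite{four}.

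The $M$-orbits of an $M$-free set are called fibres. A $\Gamma$-stable fibre of a $\hg$-set is isomorphic to $\hg/\{(z(g),\,g)\mid g\in\Gamma\}$ for a unique class $[z]$ in $H^1(\Gamma,\,M)$, and these classes are added under $\otimes$.

\begin{defi}
Let $\xi:H^1(\Gamma,\,M)\rightarrow k^\times$ be a character. Let $\chi_\xi:kB^1_{\Gamma,\,M}(1)\rightarrow k$ be the morphism of algebras which sends $X$ to the sum of the values $\xi[z]$ over its $\Gamma$-stable fibres. The \emph{monomial field} $\kk(\Gamma,M,\xi)$ is $kB^1_{\Gamma,\,M}/I_{\chi_\xi}$.
\end{defi}

For example, $\kk(1,0,1)$ is the functor $kR_{\mathbb Q}$ of rational representations, and the Green fields found in \cite{relative} are of the form $\kk(\Gamma,0,1)$.

\section{Finite Green fields}

This section is devoted to the following result.

\begin{teo}
\label{fields}
For a Green field $A$, the following are equivalent:
\begin{itemize}
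\item[i)] $A$ is finite.
\item[ii)] There exist a group $\Gamma$ and an idempotent $e\in A(\Gamma)$ such that $eA_\Gamma$ is isomorphic to a monomial field $\kk(\Gamma,M,\xi)$.
\item[iii)] $A$ is isomorphic to a Green subfunctor of a monomial field.
\end{itemize}
When these conditions hold, $A$ is semisimple.
\end{teo}

If $ii)$ holds, then $a\mapsto a\times e$ is a non-zero morphism from $A$ to $eA_\Gamma$, so it is injective and $iii)$ holds. We treat next the consequences of $iii)$, and then prove that $i)$ implies $ii)$.

\subsection*{Subfields of a monomial field}

\begin{lema}
\label{trace}
If $x\in kB^1_{\Gamma,\,M}(G\times G)$ is nilpotent for $\circ$, then $\chi_\xi(\tr(x))=0$.
\end{lema}
\begin{proof}
Suppose that $\tau=\chi_\xi(\tr(x))$ is not zero. Consider the subring of $k$ generated by the coefficients of $x$, the $|M|$-th roots of unity, $\tau^{-1}$ and $|G|^{-1}$. Its quotient by a maximal ideal is a finite field, of characteristic $p$ not dividing $|G|$. We compute in this field.

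Choose $s\geqslant|\Gamma|+|M|$ with $s\equiv1\pmod{p-1}$. Let $\Phi$ be a free group of rank $s$ and $\gamma:\Phi\rightarrow\Gamma$ be a surjection which kills the last $|M|$ generators. Then $Z^1(\Phi,\,M)=M^s$, and $Z^1(\Gamma,\,M)$ is contained in the product of the first $s-|M|$ factors. Extend $\xi$ to a character $\theta$ of $M^s$ whose restrictions to the last $|M|$ factors are all the characters of $M$. Then $\theta$ is trivial on coboundaries, and it is non-trivial on $N^s$ for every non-zero subgroup $N$ of $M$.

Let $X$ be an $M$-free $(H\times\hg)$-set and $h:\Phi\rightarrow H$ be a homomorphism. Each fibre of $X$ stable under $(h,\,\gamma)(\Phi)$ has a class in $H^1(\Phi,\,M)$. Let $m_X(h)$ be the sum of the values of $\theta$ on these classes. The map $X\mapsto m_X$ is additive, multiplicative and compatible with the maps $\varphi^*$. For $H=1$ it is $\chi_\xi$. We claim that if $X$ is an $M$-free $(G\times H\times\hg)$-set and $X'$ is the $M$-free part of $G\backslash X$, then
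\begin{equation}
\label{average}
\sum_{f:\Phi\rightarrow G}m_X(f,\,h)=|G|\,m_{X'}(h).
\end{equation}
Take $v\in X$, let $D$ be its stabilizer in $G\times M$, and let $N$ be the projection of $D$ to $M$. Then $N$ is the stabilizer in $M$ of the orbit $Gv$. The fibre of $v$ contributes to the left side only if the $M$-orbit of $Gv$ is stable under $\Phi$. In that case, consider the pairs $(f,\,z)$ such that the image of $(f,\,h,\,z,\,\gamma)$ fixes $v$. They are obtained by choosing, for each generator of $\Phi$, an element in a coset of $D$. So $z$ runs uniformly over a coset of $N^s$. The contribution is therefore $0$ if $N\neq0$. If $N=0$ it is $|D|^s\theta(z)$, where $z$ is the cocycle of $Gv$. The $G$-orbit of the fibre has $|G|/|D|$ elements and $|D|^{s-1}=1$, which proves (\ref{average}).

To $y\in B^1_{\Gamma,\,M}(G\times G)$ associate the matrix $(|G|^{-1}m_y(f,\,f'))$, indexed by the homomorphisms from $\Phi$ to $G$, and extend by linearity. By (\ref{average}), this takes $\circ$ to the product of matrices, and the matrix of $x$ has trace $\tau$. This matrix is nilpotent and $\tau$ is invertible, a contradiction.
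\end{proof}

\begin{prop}
\label{sub}
A Green field $A$ contained in a monomial field $\kk$ is finite and semisimple.
\end{prop}
\begin{proof}
The forms of $\kk$ are non-degenerate on $A$. So $\kk=A\oplus A^\perp$, and $A^\perp$ is a subfunctor by (\ref{frob}). Hence $A$ is finite.

Let $x$ be in the radical of $(A(G\times G),\,\circ)$ and $y\in A(G\times G)$. Then $y^{op}\circ x$ is nilpotent. Nilpotent elements lift along surjections of finite-dimensional algebras, so the previous lemma gives $\langle y,\,x\rangle=0$. Thus $x=0$, and Remark \ref{known} applies.
\end{proof}

\subsection*{Two consequences of finiteness}

The next two lemmas do not assume commutativity, and they will be used again in Section 3. Call a finite-dimensional algebra \emph{elementary} if its simple modules have dimension one. Its radical is then the set of its nilpotent elements, and the quotient is a product of copies of $k$. Commutative algebras are elementary, and so are subalgebras and finite products of elementary algebras.

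\begin{lema}
\label{nil}
If $A$ is finite and all the algebras $A(G)$ are elementary, then the nilpotent elements form an ideal of $A$.
\end{lema}
\begin{proof}
We must show that $\varphi_*c$ is nilpotent for $\varphi:G\rightarrow H$ and $c\in A(G)$ nilpotent. We use induction on $|G|$. By Lemma \ref{local}, we may suppose that $c\in\wa(G)$. If $\varphi$ is injective, the Mackey formula shows that each $\iota_L^\sharp\varphi_*c$ is a sum of elements $\psi^\sharp c$, so $\varphi_*c$ is nilpotent. Otherwise $\varphi$ factors through $\pi:G\rightarrow G/V$, with $V$ a minimal normal subgroup, and by induction it suffices to treat $\pi$.

Let $G_m$ be the fibre product of $m$ copies of $G$ over $G/V$, with projections $p_i$. By (\ref{frob}) and (\ref{base}), $(\pi_*c)^m$ is the deflation of
\begin{displaymath}
c_m=p_1^*c\cdots p_m^*c\in A(G_m).
\end{displaymath}
We show that for large $m$ we have $\iota_L^\sharp c_m=0$ for all $L\leqslant G_m$. This is clear if some $p_i(L)$ is not $G$. Otherwise, let $L'$ be the image of $L$ in $G_{m-1}$. The kernel of $L\rightarrow L'$ is a subgroup of $V$ normal in $G$, so $L$ is $L'$ or $L'\times_{G/V}G$. By induction, $L\cong G_r$ for some $r$. Since $\iota_L^\sharp c_m$ is a product of $m$ nilpotent elements, it is enough to bound the nilpotency index of the radical of $\wa(G_r)$ independently of $r$.

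The powers of this radical are submodules for $Aut(G_r)$, so it suffices to bound the length of $\wa(G_r)$ as a $kAut(G_r)$-module. By Lemma \ref{local}, this module is a quotient of a sum of a bounded number of permutation modules, each on a set of surjections $G_r\rightarrow Q$ with $|Q|\leqslant n$. The length of such a module is at most the dimension of its endomorphism algebra, hence at most the number of orbits of $Aut(G_r)$ on $Hom(G_r,\,Q\times Q)$.

Let $s=|Q|^2$, $r>s$ and $f:G_r\rightarrow Q\times Q$. If $V$ is not abelian, then $V^r\cap Ker f$ is a product of some of the $r$ factors, and fewer than $s$ are missing. After a permutation of the coordinates, $f$ factors through $G_s$. If $V$ is abelian, then $G_r=V^{r-1}\rtimes G$, and $V^{r-1}\cap Ker f$ has colength less than $s$ in the isotypic semisimple $G$-module $V^{r-1}$. After an automorphism of this module, $f$ again factors through $G_s$. So there are at most $|Hom(G_s,\,Q\times Q)|$ orbits.
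\end{proof}

\begin{nota}
A \emph{couple} $(\Gamma,\,e)$ consists of a group and a non-zero idempotent $e\in\wa(\Gamma)$. A \emph{cover} of $\Gamma$ is a surjection $p:G\rightarrow\Gamma$, and a morphism of covers is a surjection over $\Gamma$. For a cover $G$ we write again $e$ for $p^\sharp e$, and we put
\begin{displaymath}
R(G)=e\wa(G)e.
\end{displaymath}
A \emph{refinement} of $(\Gamma,\,e)$ is a couple $(G,\,e')$, with $G$ a cover and $e'\in R(G)$.

Given a cover $E$ with kernel $K$, we set $E_G=G\times_\Gamma E$ and
\begin{displaymath}
T(G)=R(E_G)\Big/\sum_O\pi_O^\sharp R(E_G/O),
\end{displaymath}
where $O$ runs over the non-trivial normal subgroups of $E$ contained in $K$, and $\pi_O$ is the projection.
\end{nota}

The space $T(G)$ is an $R(G)$-bimodule. The center $M=Z(K)$ is a $\Gamma$-module. The group $M\rtimes\Gamma$ is in $\zz$, being a quotient of the subgroup $M\rtimes E$ of $E\times E$. A cocycle $\zeta\in Z^1(G,\,M)$ defines an automorphism
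\begin{displaymath}
\alpha_\zeta(g,\,x)=(g,\,\zeta(g)x)
\end{displaymath}
of $E_G$ over $G$. So $\zeta\cdot b=\alpha_\zeta^\sharp b$ is an action of $Z^1(G,\,M)$ on $R(E_G)$ and on $T(G)$, which commutes with $R(G)$. A morphism of covers $f:G'\rightarrow G$ induces a map $f^\sharp:T(G)\rightarrow T(G')$, compatible with the bimodule structures and such that $f^\sharp(\zeta\cdot b)=(\zeta f)\cdot f^\sharp b$.

The following lemma explains why fibres appear in our theorems.

\begin{lema}
\label{top}
Let $A\neq0$ be finite. Then $(\Gamma,\,e)$ and $E$ can be chosen in such a way that, for every cover $p:G\rightarrow\Gamma$:
\begin{itemize}
\item[i)] $T(G)$ is generated by $p^\sharp T(\Gamma)$ as a $kZ^1(G,\,M)$-module.
\item[ii)] $e'T(G)\neq0$ for every non-zero idempotent $e'\in R(G)$.
\end{itemize}
\end{lema}
\begin{proof}
Define the degree of a couple as the least $n$ such that every $R(G)$ is the sum of the spaces $f^\sharp R(E')$, for morphisms $f:G\rightarrow E'$ to covers with kernel of order at most $n$. By Lemma \ref{local}, the couple $(1,\,1)$ has finite degree. Choose a couple $(\Gamma_0,\,e_0)$ of least degree $n$, and write $R_0$ for its algebras. Let $E_1,\ldots,E_r$ represent its covers with kernel of order $n$. Write $K_i$ for their kernels and $T_i(G)$ for the corresponding bimodules.

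Call $i$ \emph{alive} at a refinement $(G,\,e')$ if $e'\,p^\sharp T_i(\Gamma_0)\,e'\neq0$. We claim that some index is alive at each refinement. For a cover $G'$ of $G$, the algebra $e'R_0(G')e'$ is spanned by elements $e'f^\sharp(a)e'$, with $f:G'\rightarrow E'$ as above. Such an element comes from the image $G''$ of $G'$ in $G\times_{\Gamma_0}E'$, which is a cover of $G$ with kernel of order at most $n$. If this order is $n$, we may take $E'=E_i$, and $G''=G\times_{\Gamma_0}E_i$. If $i$ is not alive, our element is then a sum of elements coming from the algebras $e'R_0(G''/O)e'$. So, if no index were alive, $(G,\,e')$ would have degree less than $n$. For $n=1$ the same argument would give $e'=0$. This proves the claim.

The set of indices which are alive can only decrease under refinement. So there is a refinement such that some index, say $1$, is alive at all its refinements. Put $K=K_1$ and $E_G=G\times_{\Gamma_0}E_1$.

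Let $\Psi(G)$ be the set of pairs $(i,\,\psi)$, where $\psi:K\rightarrow K_i$ is an isomorphism which extends to a morphism of covers $E_G\rightarrow E_i$. These sets lie in a fixed finite set, and they can only increase under refinement. We can therefore refine further, to a couple $(\Gamma,\,e)$ such that $\Psi(G)=\Psi(\Gamma)$ at all its refinements. Take $E=E_\Gamma$. Then $T(G)=eT_1(G)e$, and $ii)$ holds.

For $i)$ we may suppose $R(G)\neq0$, so that $\Psi(G)=\Psi(\Gamma)$. The space $T(G)$ is spanned by the classes of elements $ef^\sharp(a)e$, where $f:E_G\rightarrow E'$ is a morphism of covers of $\Gamma_0$ and $E'$ has kernel of order at most $n$. The class is zero unless $f$ is injective on $K$, and in that case we may take $E'=E_i$. Choose a morphism $f_0:E\rightarrow E_i$ which agrees with $f$ on $K$, and let $f'$ be its composition with $E_G\rightarrow E$. For $x\in E_G$, the elements $f(x)$ and $f'(x)$ have the same image in $\Gamma_0$ and act in the same way on $K_i$. So $x\mapsto f(x)f'(x)^{-1}$ is a cocycle with values in $Z(K_i)$, trivial on $K$. This means that $f=f'\alpha_\zeta$ for some $\zeta\in Z^1(G,\,M)$. Hence the class of $ef^\sharp(a)e$ is $\zeta\cdot p^\sharp(ef_0^\sharp(a)e)$.
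\end{proof}

\subsection*{The construction of the fibre}

In the rest of this section $A$ is a finite Green field. By Lemma \ref{nil}, each $A(G)$ is a product of copies of $k$.

A \emph{point} is a couple $(G,\,y)$ with $y$ primitive. For $a\in\wa(G)$, we define $a(y)\in k$ by $ay=a(y)y$. For a surjection $f:G\rightarrow H$, there is a unique point $(H,\,f(y))$ such that $(f^\sharp a)(y)=a(f(y))$ for all $a\in\wa(H)$. We then say that $f$ is a morphism of points, and that $y$ lies over $f(y)$.

\begin{lema}
\label{amalg}
Given morphisms of points $f_i:(G_i,\,y_i)\rightarrow(G,\,y)$ for $i=1,\,2$, there exist a point $(G',\,y')$ and morphisms $g_i:(G',\,y')\rightarrow(G_i,\,y_i)$ with $f_1g_1=f_2g_2$.
\end{lema}
\begin{proof}
By (\ref{frob}), $f_{1*}y_1=cy$ for some $c\in k$. Since the form on $A(G_1)$ is non-degenerate, $t_*y_1\neq0$, and so $c\neq0$. Let $p_1$ and $p_2$ be the projections of $G_1\times_GG_2$. By (\ref{frob}) and (\ref{base}),
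\begin{displaymath}
p_{2*}(p_1^*y_1\cdot p_2^*y_2)=f_2^*(f_{1*}y_1)\cdot y_2=cy_2\neq0.
\end{displaymath}
Hence $\iota_{G'}^\sharp(p_1^*y_1\cdot p_2^*y_2)\neq0$ for some subgroup $G'$, which must project onto $G_1$ and $G_2$. Take for $y'$ a primitive summand of this idempotent.
\end{proof}

\begin{prop}
\label{chars}
There exist a point $(\Gamma,\,e)$ and a finite $\Gamma$-module $M$, with $M\rtimes\Gamma\in\zz$, having the following property. For each cover $G$ there is an injective map $y\mapsto\theta_y$ from the points of $G$ lying over $e$ to the characters of $H^1(G,\,M)$, and $\theta_{f(y)}(z)=\theta_y(zf)$ for every morphism of covers $f$.
\end{prop}
\begin{proof}
We start with $(\Gamma,\,e)$, $E$ and $M$ as in Lemma \ref{top}, and change the couple at the end. In this proof, points $(G,\,y)$ are refinements of $(\Gamma,\,e)$ and morphisms are taken over $\Gamma$.

Let $\ell$ be a linear form on $T(\Gamma)$. Define $\Theta_\ell(G,\,y)$ as the set of characters $\theta$ of $Z^1(G,\,M)$ for which there is a linear form $\lambda$ on $T(G)$ with
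\begin{displaymath}
\lambda p^\sharp=\ell,\qquad \lambda(\zeta\cdot b)=\theta(\zeta)\lambda(b),\qquad\lambda(yb)=\lambda(b)
\end{displaymath}
for all $\zeta$ and $b$. By point $i)$ of Lemma \ref{top}, $\ell$ and $\theta$ determine $\lambda$. So, if $\ell\neq0$, the sets $\Theta_\ell(G,\,y)$ for different $y$ are disjoint. Their elements are then trivial on coboundaries, because $\alpha_\zeta$ is inner when $\zeta$ is a coboundary. A morphism $f:(G',\,y')\rightarrow(G,\,y)$ sends $\theta'\in\Theta_\ell(G',\,y')$ to the character $\zeta\mapsto\theta'(\zeta f)$. This character lies in $\Theta_\ell(G,\,y)$, as we see by composing the linear form with $f^\sharp$.

\emph{First we choose $\ell$.} The set $\Lambda(G,\,y)$ of forms $\ell$ such that $\Theta_\ell(G,\,y)\neq\emptyset$ is a finite union of subspaces of the dual of $T(\Gamma)$. It contains a non-zero form. Indeed, $yT(G)$ is a non-zero module for the abelian group $Z^1(G,\,M)$, so it carries a non-zero linear form $\lambda$ which is a common eigenvector. Extending $\lambda$ by zero on the other summands, we have $\lambda p^\sharp\neq0$ by Lemma \ref{top}.

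The sets $\Lambda$ decrease under refinement. Since they are Zariski closed, we can choose a point $(G_0,\,y_0)$ for which $\Lambda$ is minimal. Fix $\ell\neq0$ in $\Lambda(G_0,\,y_0)$, write $\Theta=\Theta_\ell$, and let $x$ be the image of $y_0$ in $\Gamma$. By Lemma \ref{amalg}, any point $(G,\,y)$ over $x$ has a common refinement with $(G_0,\,y_0)$. By minimality $\Lambda$ contains $\ell$ at this refinement, so $\Theta(G,\,y)\neq\emptyset$. From now on we only consider points over $x$.

\emph{Next we prove that $|\Theta(G,\,y)|\leqslant|End_\Gamma(M)|$.} Choose $b\in R(E)$ with $\ell(b)\neq0$. The sets $\Theta(E,\,w)$ are disjoint, so there is a function on the characters of $Z^1(E,\,M)$ with value $b(w)$ on each $\Theta(E,\,w)$. Its Fourier expansion gives scalars $c_z$ such that
\begin{equation}
\label{fourier}
b(w)=\sum_{z\in Z^1(E,\,M)}c_z\,\eta(z)\qquad\textrm{for all }\eta\in\Theta(E,\,w).
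\end{equation}
Fix $(G,\,y)$, and let $q:E_G\rightarrow E$ be the projection. Repeated use of Lemma \ref{amalg} gives a morphism $g:(G',\,y')\rightarrow(G,\,y)$ which lifts to a morphism $g_w:(G',\,y')\rightarrow(E_G,\,w)$ for every point $w$ of $E_G$ over $y$. Choose $\theta'\in\Theta(G',\,y')$, and let $\theta_0$ be its image under $g$.

The group $K$ acts trivially on $M$. So, for $z\in Z^1(E,\,M)$, the restriction $z|_M$ is in $End_\Gamma(M)$ and $zq\alpha_\zeta g_w=zqg_w+z|_M\,\zeta g$. Applying (\ref{fourier}) to the image of $\theta'$ under $q\alpha_\zeta g_w$, we obtain
\begin{displaymath}
(\zeta\cdot q^\sharp b)(w)=\sum_zc_z\,\theta'(zqg_w)\,\theta_0(z|_M\,\zeta).
\end{displaymath}
Thus there are elements $b_h\in R(E_G)$, independent of $\zeta$, such that
\begin{displaymath}
y(\zeta\cdot q^\sharp b)=\sum_{h\in End_\Gamma(M)}\theta_0(h\zeta)\,b_h.
\end{displaymath}
Let $\theta\in\Theta(G,\,y)$ and apply its form $\lambda$. This gives $\theta(\zeta)\ell(b)=\sum_h\theta_0(h\zeta)\lambda(b_h)$ for all $\zeta$. By the linear independence of characters, $\theta$ is one of the characters $\zeta\mapsto\theta_0(h\zeta)$, which proves the bound.

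\emph{Finally we select one character at each point.} Let $\Theta^\infty(G,\,y)$ be the intersection of the images of the sets $\Theta(G',\,y')$, over all morphisms $(G',\,y')\rightarrow(G,\,y)$. By Lemma \ref{amalg}, these images form a downward directed family of non-empty finite sets, so $\Theta^\infty(G,\,y)$ is one of them. The same lemma shows that a morphism sends $\Theta^\infty(G',\,y')$ into $\Theta^\infty(G,\,y)$. This map is onto, because its image is the image of some $\Theta(G'',\,y'')$.

By the bound, we can choose $(\Gamma_1,\,y_1)$ with $|\Theta^\infty(\Gamma_1,\,y_1)|$ as large as possible. Every morphism $(G,\,y)\rightarrow(\Gamma_1,\,y_1)$ then induces a bijection on the sets $\Theta^\infty$. Fix an element of $\Theta^\infty(\Gamma_1,\,y_1)$, and let $\theta_y$ be its preimage in $\Theta^\infty(G,\,y)$. These characters are compatible with morphisms over $\Gamma_1$ by uniqueness, and they are distinct by disjointness. So $(\Gamma_1,\,y_1)$ has the required property.
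\end{proof}

\begin{proof}[End of the proof of Theorem \ref{fields}]
Take $(\Gamma,\,e)$ and $M$ as in the proposition. For $u\in A(\hg)$ and a homomorphism $(z,\,p):G\rightarrow\hg$, write $u_z=(z,\,p)^*u$. We first find $u$ such that
\begin{equation}
\label{units}
u_{z+z'}=u_zu_{z'},\qquad u_0=p^*e,\qquad\textrm{and the $\lae_Gu_z$ span $R(G)$ for each cover $G$.}
\end{equation}
Let $L\leqslant\hg$ have inclusion $(z_L,\,p)$. Put $u_L=\sum_y\theta_y(z_L)y$ if $p(L)=\Gamma$, the sum being over the points lying over $e$, and put $u_L=0$ otherwise. In the first case $\hg=ML$. Conjugation by $L$ acts trivially on $\wa(L)$, and conjugation by an element of $M$ is a morphism of covers which changes $z_L$ by a coboundary. So the family $(u_L)$ is invariant and defines $u\in A(\hg)$, by Lemma \ref{local}.

For $(z,\,p):G\rightarrow\hg$ and $L\leqslant G$, the compatibility of the $\theta_y$ gives $\iota_L^\sharp u_z=\sum_y\theta_y(z|_L)y$ if $p(L)=\Gamma$, and $\iota_L^\sharp u_z=0$ otherwise. This proves the two identities in (\ref{units}). The spanning property holds because the characters $\theta_y$ are distinct.

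Now keep $(\Gamma,\,e)$, and choose $M$ and $u$ satisfying (\ref{units}) with $|M|$ minimal. Let $N\neq0$ be a submodule and $\pi:\hg\rightarrow\hg/N$ be the projection. We claim that
\begin{equation}
\label{vanish}
\pi_*u=0.
\end{equation}
The fibre product of $\pi$ with itself is $(N\times M)\rtimes\Gamma$, with projections given by $(n,\,m)\mapsto n+m$ and $(n,\,m)\mapsto m$. By (\ref{frob}), (\ref{base}) and (\ref{units}), $\pi^*\pi_*u$ is the product of $u$ with the deflation to $\Gamma$ of the restriction of $u$ to $N\rtimes\Gamma$. This deflation lies in $eA(\Gamma)=ke$, so $\pi^*\pi_*u=cu$ with $c\in k$. If $\pi_*u\neq0$, then $c\neq0$, since inflation is injective. So $u=\pi^*u'$ for some $u'$. By the injectivity of inflation again, $M/N$ and $u'$ satisfy (\ref{units}), against minimality.

Let $r:G\times\hg\rightarrow G\times\Gamma$ be the projection. Writing $X$ also for the image in $A$ of a $(G\times\hg)$-set $X$, define a morphism of biset functors
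\begin{displaymath}
\rho:kB_{\hg}\longrightarrow eA_\Gamma,\qquad\rho(X)=r_*(Xu).
\end{displaymath}
If $L\leqslant G\times\hg$ has inclusion $(\varphi,\,z,\,p)$, then
\begin{equation}
\label{rho}
\rho((G\times\hg)/L)=(\varphi,\,p)_*u_z.
\end{equation}
In particular $\rho(\hg/\Gamma)=e$. By (\ref{units}), $\sigma^*u=j^*(u\times u)$, so (\ref{frob}) and (\ref{base}) give
\begin{displaymath}
\rho(X\otimes Y)=r_*\sigma_*j^*(Xu\times Yu)=\Delta^*(\rho(X)\times\rho(Y)),
\end{displaymath}
where $\Delta$ is the diagonal of $\Gamma$. The last expression is the product of $A_\Gamma$. Hence $\rho$ is a morphism of Green biset functors.

It is surjective. Indeed, by Lemma \ref{local} and (\ref{units}), $eA(G\times\Gamma)$ is spanned by the elements $\iota_{L*}(\lae_Lu_z)$. Since $\lae_L$ is a combination of transitive $L$-sets, these are combinations of elements of the form (\ref{rho}).

It also kills $(G\times\hg)/L$ whenever $N=L\cap M$ is not zero. If $p(L)\neq\Gamma$, this is because $u_z=u_z\,p^*e=0$. If $p(L)=\Gamma$, then $N$ is a submodule and $L$ is the fibre product of $L/N$ and $\hg$ over $\hg/N$. The deflation of $u_z$ to $L/N$ is then zero, by (\ref{base}) and (\ref{vanish}), and $(\varphi,\,p)$ factors through $L/N$.

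Thus $eA_\Gamma$ is a quotient of $kB^1_{\Gamma,\,M}$. Its value at the trivial group is $ke$, and its forms are non-degenerate because those of $A$ are, so it is a Green field. For $z\in Z^1(\Gamma,\,M)$ write $u_z=\xi(z)e$. Then $\xi$ is a character, and it is trivial on coboundaries because inner automorphisms fix $u$. By (\ref{rho}), $\rho$ is given by $\chi_\xi$ at the trivial group. We conclude that $eA_\Gamma\cong\kk(\Gamma,M,\xi)$.
\end{proof}

\section{Simple functors and simple modules}

We now drop the hypothesis of commutativity.

\begin{teo}
\label{wedd}
Let $A$ be a finite simple Green biset functor. There exist a group $H$, a simple quotient $\overline A$ of $A_H$ and an idempotent $e\in\overline A(1)$ such that $e\overline Ae$ is a monomial field. The functor $\overline A$ is Morita equivalent to this field, and the morphism $A\rightarrow\overline A$ given by inflation is injective.
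\end{teo}

The injectivity holds because $A$ is simple. The rest is contained in the next two lemmas.

\begin{lema}
\label{corner}
If $A\neq0$ is finite, there exist a group $H$ and an idempotent $e\in A(H)$ such that $eA_He$ has a monomial field as a quotient.
\end{lema}
\begin{proof}
Take $R$, $T$ and $M$ as in Lemma \ref{top}. Decompose $T(G)$ into eigenspaces for $Z^1(G,\,M)$. These are left $R(G)$-modules. By point $i)$ their dimension is at most $\dim T(\Gamma)$, and by point $ii)$ every simple $R(G)$-module is a composition factor of one of them. So we can choose a cover $G$ and a simple $R(G)$-module $V$ of the largest possible dimension. Let $e'\in R(G)$ be a primitive idempotent with $e'V\neq0$.

Let $G'$ be a cover of $G$ and $V'$ be a simple $R(G')$-module. The dimension of $e'V'$ is the multiplicity of $V$ in the restriction of $V'$ to $R(G)$, so it is at most one. Hence $e'R(G')e'$ is elementary. By Lemma \ref{local}, each value of $C=e'A_Ge'$ embeds in a product of such algebras, so it is elementary too.

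By Lemma \ref{nil}, $C$ has a non-zero commutative quotient, and hence a quotient $F$ which is a finite Green field. By Theorem \ref{fields}, $e''F_{G''}$ is a monomial field for some group $G''$ and some idempotent $e''\in F(G'')$. Lift $e''$ to an idempotent $e$ of the finite-dimensional algebra $C(G'')$, and take $H=G''\times G$. Then $eA_He=eC_{G''}e$ maps onto $e''F_{G''}$.
\end{proof}

\begin{lema}
\label{morita}
Let $C$ be a finite Green biset functor and $e\in C(1)$ be a non-zero idempotent.
\begin{itemize}
\item[i)] If $C$ is simple, then $eCe$ is simple and Morita equivalent to $C$.
\item[ii)] If a Green field $F$ is a quotient of $eCe$, then $C$ has a simple quotient $\overline C$ with $e\overline Ce=F$.
\end{itemize}
\end{lema}
\begin{proof}
If $I$ is an ideal of $eCe$, the ideal $J$ it generates in $C$ satisfies $eJe=I$. This is because $e\varphi_*(axb)e=\varphi_*(eae\cdot x\cdot ebe)$ for $x$ in $I$.

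Suppose $C$ is simple. Then so is $eCe$, by this observation. We can also write $1=\sum_it_*(a_ieb_i)$, with $a_i,\,b_i\in C(G_i)$. In $\cp_C$ this gives
\begin{displaymath}
\Id_G=\sum_i(\Id_G\times a_i)\circ(\Id_{G\times G_i}\times e)\circ(\Id_G\times b_i).
\end{displaymath}
Now $\cp_{eCe}$ is the full subcategory of the idempotent completion of $\cp_C$ on the objects $(G,\,\Id_G\times e)$. By the formula, every object of $\cp_C$ is a retract of a finite direct sum of these. So the two categories of functors are equivalent, which proves $i)$.

For $ii)$, write $F=eCe/I$, and divide $C$ by the sum of all the ideals $J$ with $eJe\subseteq I$. We may then suppose that $eCe=F$, and that
\begin{equation}
\label{detect}
eJe\neq0\quad\textrm{for every non-zero ideal $J$ of $C$.}
\end{equation}
Every non-zero ideal now contains $e$, so it suffices to show that $e$ generates the unit ideal.

Let $P=Ce$ and $P'=eC$, and consider the pairing $t_*(ba)\in F(1)=k$, for $b\in P'(G)$ and $a\in P(G)$. The elements $a$ orthogonal to $P'$ form a subfunctor of $P$. They satisfy $ba=0$ for all $b$ in $P'$, since the forms of $F$ are non-degenerate. So they generate an ideal $J$ with $eJe=0$, and they are zero by (\ref{detect}). The same holds on the other side. Thus the pairing identifies $P'(G)$ with the dual of $P(G)$.

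The $F$-module $P$ is finitely generated, and $F$ is semisimple by Theorem \ref{fields}. Hence $P$ is a direct summand of a finite sum of representable modules $F_{G_i}$. So there are elements $a_i\in P(G_i)$ and morphisms of $F$-modules $s_i:P\rightarrow F_{G_i}$ such that
\begin{displaymath}
x=\sum_i\pi_{i*}(a_i\cdot s_i(x))\qquad\textrm{for all }x\in P(G),
\end{displaymath}
where $\pi_i:G\times G_i\rightarrow G$ is the projection.

A morphism $s:P\rightarrow F_{G_i}$ is determined by the linear form $\tr\circ s$ on $P(G_i)$. Indeed, $\tr(y\circ s(x))=\tr(s(y\circ x))$ for all $y\in F(G_i\times G)$, and the forms of $F$ are non-degenerate. For $b\in P'(G_i)$, the morphism $x\mapsto bx\in F(G\times G_i)$ gives the linear form $x\mapsto t_*(bx)$. So $s_i(x)=b_ix$ for some $b_i\in P'(G_i)$.

It follows that $c=\sum_it_*(a_ib_i)$ satisfies $cx=x$ for all $x$ in $P$. The ideal $J$ generated by $1-c$ then has $eJe=0$, so $c=1$ by (\ref{detect}). Since $c$ is in the ideal generated by $e$, the proof is complete.
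\end{proof}

\subsection*{Simple modules}

The annihilator of a module $S$ is the ideal of elements $a$ such that $a\times s=0$ for every element $s$ of $S$.

\begin{teo}
\label{modules}
Let $A$ be any finite Green biset functor and $S$ be a simple $A$-module. There exist a group $H$ and a simple quotient $\overline A$ of $A_H$, Morita equivalent to a monomial field, such that the annihilator of $S$ is the kernel of $A\rightarrow\overline A$. Moreover, $S$ is a subquotient of the restriction to $A$ of a simple $\overline A$-module.
\end{teo}
\begin{proof}
We may suppose that the annihilator is zero. Choose $G$ with $S(G)\neq0$. Then $S(G)$ is a simple module for $(A(G\times G),\,\circ)$. Let $x$ be a primitive idempotent of this algebra with $xS(G)\neq0$.

Consider the finite Green biset functor $A'=A(-\times G\times G)$, with the product $\diamond$ given by composition in the last two variables. We have $x\in A'(1)$. The inflation $x_0\in A'(1)$ of $1\in A(1)$ is also an idempotent, and inflation identifies $A$ with $x_0A'x_0$. Apply Lemma \ref{corner} to $xA'x$, and then Lemma \ref{morita}. We obtain a simple quotient $C$ of some $A'_H$, Morita equivalent to a monomial field, in which $x$ is not zero. Put $\overline A=x_0Cx_0$. This is a quotient of $A_H$. Let $I$ be the kernel of $A\rightarrow\overline A$.

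For $a\in A(G\times G)=A'(1)$ we have
\begin{displaymath}
a=t_*\big(p_{13}^*\Id_G\diamond p_{12}^*a\diamond p_{24}^*\Id_G\big),
\end{displaymath}
where the product is taken in $A'(G\times G)=A(G^4)$. Indeed, the right side is $\Id_G\circ a\circ\Id_G$. If $a\in I(G\times G)$, the middle factor vanishes in $C$, and so $a$ vanishes in $C(1)$. Hence $x\notin I(G\times G)$. In particular $\overline A\neq0$, so $\overline A$ is simple and Morita equivalent to $C$ by Lemma \ref{morita}.

Suppose $I\neq0$. Then $IS=S$, and since $S(G)$ generates $S$, we have $I(G\times G)\circ S(G)=S(G)$. So $x\circ I(G\times G)\circ x$ contains a unit of the local algebra $x\circ A(G\times G)\circ x$, and $x\in I(G\times G)$. This contradiction shows that $I=0$.

Finally, $S$ is a quotient of $A_G$. This module is contained in $\overline A_G$, which is a finite direct sum of simple $\overline A$-modules. So $S$ is a subquotient of one of them.
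\end{proof}

\subsection*{Minimal groups}

Recall that $G$ is a minimal group for $S$ if $S(G)\neq0$ and $S$ vanishes on all groups of smaller order. The subfields of monomial fields show that two minimal groups need have nothing in common but their order.

\begin{ejem}
Let $n$ be the order of some group in $\zz$. Take the free group on $x_1,\ldots,x_n,\,y_1,\ldots,y_n$, and let $\Gamma$ be its quotient by the intersection of the kernels of all its homomorphisms to groups in $\zz$ of order at most $n$. Then $\Gamma\in\zz$. The symmetric group $W$ of degree $n$ acts on $\Gamma$, permuting the $x_i$ and fixing the $y_i$. So it acts on $\kk=\kk(\Gamma,0,1)$. Let $A=\kk^W$, and let $S$ be the part of $\kk$ on which $W$ acts by the sign. We will see that $S$ is a simple $A$-module whose minimal groups are all the groups of order $n$ in $\zz$.

The forms of $\kk$ are $W$-invariant, so they are non-degenerate on $A$ and on $S$. Hence $A$ is a Green field, and it is finite by Proposition \ref{sub}. If $0\neq s\in S(G)$, choose $s'\in S(G)$ with $\langle s',\,s\rangle=1$. For any $v\in S(H)$, we have $v\times s'\in A(H\times G)$ and $(v\times s')\circ s=v$. So $S$ is simple.

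The space $\kk(G)$ is spanned by the sets $(G\times\Gamma)/L$ such that $L$ projects onto $\Gamma$, since the other transitive sets lie in the radical of the form. By Goursat's Lemma, such an $L$ is given by a surjection from $\Gamma$ to a subquotient of $G$. If $|G|<n$, two of the $x_i$ have the same image, so a transposition fixes $L$. Hence $S(G)=0$.

If $G=\{g_1,\ldots,g_n\}$, let $f:\Gamma\rightarrow G$ send both $x_i$ and $y_i$ to $g_i$. For $w\in W$, let $X_w$ be the quotient of $G\times\Gamma$ by the graph of $fw$. Then $\langle X_1,\,X_w\rangle$ is the number of elements of $G$ which conjugate $fw$ to $f$. Looking at the $y_i$, we see that such an element is central. Looking at the $x_i$, we then see that $w=1$. Therefore
\begin{displaymath}
\Big\langle X_1,\ \sum_{w\in W}\mathrm{sgn}(w)X_w\Big\rangle=|Z(G)|\neq0,
\end{displaymath}
and $S(G)\neq0$. For instance, if $\zz$ is the class of all finite groups and $n=60$, the alternating group of degree five and the cyclic group of order $60$ are both minimal groups for $S$.
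\end{ejem}

\begin{thebibliography}{99}

\bibitem{bc} R. Boltje and O. Co\c{s}kun. Fibered biset functors. \emph{Adv. Math.}, 339:540--598, 2018.

\bibitem{biset} S. Bouc. \emph{Biset functors for finite groups}. Lecture Notes in Mathematics 1990. Springer, Berlin, 2010.

\bibitem{relative} S. Bouc. Relative $B$-groups. \emph{Doc. Math.}, 24:2431--2462, 2019.

\bibitem{primes} S. Bouc, J. M. Calder\'on and N. Romero. The prime ideals of the Burnside biset functor in characteristic zero. arXiv:2612.00643, 2026.

\bibitem{center} S. Bouc and N. Romero. The center of a Green biset functor. \emph{Pacific J. Math.}, 303:459--490, 2019.

\bibitem{fields} S. Bouc and N. Romero. Green fields. \emph{Expo. Math.}, 40:341--356, 2022.

\bibitem{cm1} O. Co\c{s}kun and R. Muslumov. Simple functors over the Green biset functor of section Burnside rings. \emph{Comm. Algebra}, 52:668--694, 2024.

\bibitem{cm2} O. Co\c{s}kun and R. Muslumov. Essential algebra of the shifted Burnside biset functor with abelian shift. arXiv:2609.08616, 2026.

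\bibitem{dress} A. Dress. The ring of monomial representations I. Structure theory. \emph{J. Algebra}, 18:137--157, 1971.

\bibitem{es} P. Etingof and A. Snowden. Classification of simple commutative algebras in the Delannoy category. arXiv:2511.18218, 2025.

\bibitem{hk} N. Harman and D. Kalinov. Classification of simple algebras in Deligne category $\mathrm{Rep}(S_t)$. arXiv:1901.05080, 2019.

\bibitem{hs} N. Harman and A. Snowden. Oligomorphic groups and tensor categories. arXiv:2204.04526, 2022.

\bibitem{simple} N. Romero. Simple modules over Green biset functors. \emph{J. Algebra}, 367:203--221, 2012.

\bibitem{four} N. Romero. On fibred biset functors with fibres of order prime and four. \emph{J. Algebra}, 387:185--194, 2013.

\bibitem{sci} L. Sciarappa. Simple commutative algebras in Deligne's categories $\mathrm{Rep}(S_t)$. arXiv:1506.07565, 2015.

\bibitem{thev} J. Th\'evenaz. Defect theory for maximal ideals and simple functors. \emph{J. Algebra}, 140:426--483, 1991.

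\end{thebibliography}

\end{document}
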